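# Compositional Operators for Probabilistic Stateful Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rule formats give sufficient conditions for the end-to-end semantics of an imperative language to be compositional. For probabilistic languages, we determine exactly which compositional constructs operational rules can define, where compositionality is required to survive the addition of arbitrary primitive programs. An operation on subprobability kernels is definable by a GSOS law if and only if it is Scott-continuous and obeys a polynomial lower bound. We give a stateful SOS format, the *polling* format, that guarantees compositionality and defines all these operations. The format uses run-time operators that are not compositional themselves, and we prove that every complete format must do so. We also show that sequential constructs together with primitives having boundedly many outcomes, such as parallel-or, never suffice. Finally, we characterize the definable operations of non-deterministic languages.

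## 1 Introduction

The usual meaning of an imperative program is its end-to-end effect on the store. For a probabilistic program this is a *kernel*, which sends each initial state to a subdistribution of final states [13]. This *termination semantics* supports modular reasoning only if it is compositional.

Turi and Plotkin [24] present operational rules as *GSOS laws* and obtain compositionality for free, but for an equivalence that observes every step. Goncharov, Milius, Schröder, Tsampas and Urbat [8] introduced *stateful SOS* for deterministic languages. They proved that compositionality of termination semantics is undecidable, gave the *cool* format as a sufficient condition, and left the treatment of effects open.

Behind any sufficient condition lies a more basic question: **which constructs can be given operational rules at all without destroying compositionality?** We answer it for probabilistic and for non-deterministic languages.

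Call an operator *extensional* if the termination semantics of its result is a function of the termination semantics of its arguments, whichever programs are supplied. This function is its *denotation*. Our main result (Theorem 4.4) states that a map on kernels is such a denotation, for some GSOS law, exactly when it meets two conditions:

1. It is Scott-continuous.
2. If each call to an argument is made to diverge with probability $1-\lambda$, every previously possible outcome keeps probability at least $c\lambda^d$, for some $c>0$ and $d$.

Table 1 gives examples. For instance, some operator terminates with exactly the larger of the termination probabilities of its two arguments. It does so although it can only sample runs, never learns that a run diverges, and must not let running times affect its result.

| Termination probability of the result | Condition 1 | Condition 2 | Definable |
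|---|:-:|:-:|:-:|
| $uv$, $\;u+v-uv$ | ✓ | ✓ | ✓ |
| $\max(u,v)$, $\;\min(u,v)$, $\;\sqrt u$ | ✓ | ✓ | ✓ |
| $1$ if $u>1/2$, otherwise $u/1000$ | ✓ | ✓ | ✓ |
| $1$ if $u>1/2$, otherwise $0$ | ✓ | ✗ | ✗ |
| $e^{-1/u}$ | ✓ | ✗ | ✗ |
| $1-u$ | ✗ | ✓ | ✗ |

*Table 1. Operations on programs that terminate with probabilities $u$ and $v$.*

The proof yields a rule format that is both sound and complete (Theorems 5.6 and 5.7). It extends the cool format by one kind of operator, the *poll*, whose side conditions are two families of linear inequalities.

Two further results show that simpler designs cannot work. Polls use run-time operators, which do not occur in source programs and need not be extensional. If *all* operators of a law are extensional, the maximum is not definable (Theorem 5.9). Moreover, polls cannot be replaced by primitives with boundedly many outcomes (Theorem 5.10).

**Related Work.** Cool formats go back to Bloom [3] and van Glabbeek [7]. Abou-Saleh and Pattinson [1] treat effects for a semantics that still counts steps. Abstract sufficient conditions for weak equivalences appear in [23] and, for stateful languages, in [9], which also separates source terms from running terms. There are probabilistic formats for bisimilarity [2], for rooted branching bisimilarity [15], and for trace equivalence of almost surely terminating systems [11]. These works do not determine which operations on a coarse semantic domain are definable. Our question is closer to the expressiveness theorems of de Simone [5] and Plotkin [21], and to the Myhill–Shepherdson theorem [17].

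Our probabilistic tools come from *Bernoulli factories*, which turn coins of unknown bias into new coins. Keane and O'Brien [12] characterized the obtainable functions by continuity and polynomial bounds, and Paes Leme and Schneider [19] extended this to several coins. We use the subsampling technique of [18, 14]. In those works every requested sample arrives. Here a sample may never arrive, this cannot be detected, and the output distribution must be independent of the arrival times.

The fourth row of Table 1 is Goubault-Larrecq's *statistical termination tester*, which is used to obtain full abstraction (see [10]). No GSOS law defines it, whereas the slightly perturbed tester in the third row is exactly definable.

## 2 Preliminaries

Fix a non-empty countable set $S$ of *states* and put $S_\bot=S+\{\bot\}$. We identify a signature $\Sigma$ with its polynomial functor on $\mathbf{Set}$; all arities are finite. The set of terms over $X$ is $\Sigma^\star X$.

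**Systems.** Let $\mathcal D$ be the functor of finitely supported probability distributions, and put
$$BX=S\times(X+\{*\}),\qquad TX=(\mathcal DBX)^S.$$
A *system* is a coalgebra $c\colon X\to TX$. It determines a Markov chain on the set $BX$ of *configurations*, in which each $(s,*)$ is absorbing and represents termination in state $s$.

**Kernels.** Let $\mathcal VS$ be the set of all subdistributions on $S$. We write $|\mu|$ for total mass and $\delta_s$ for a point mass. The set of *kernels* is $\mathbb K=(\mathcal VS)^S$, ordered pointwise.

For a given arity $n$, we identify $\mathbb K^n$ with $(\mathcal VS)^Q$, where $Q=\{1,\dots,n\}\times S$ is the set of *queries*. Thus $\nu\in\mathbb K^n$ has coordinates $\nu(q,a)$ for $(q,a)\in Q\times S$.

Write $\beta\prec\nu$ if $\beta$ has finite support in $Q\times S$ and is strictly below $\nu$ at each point of that support. The rational $\beta\prec\nu$ form a directed set with supremum $\nu$, and each set $\{\nu\mid\beta\prec\nu\}$ is Scott-open. A map is *Scott-continuous* if it is monotone and preserves directed suprema.

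## 3 Probabilistic Stateful SOS Specifications

We keep the premisses of stateful SOS [8] and allow the conclusion to be random.

**Definition 3.1.** A *rule* for an $n$-ary operator $\mathsf f$ has the form
$$\frac{l_1\quad\cdots\quad l_n}{s,\mathsf f(x_1,\dots,x_n)\to\theta}.$$
Each premiss $l_j$ is either *progressing*, $s,x_j\to s_j,y_j$, or *terminating*, $s,x_j\downarrow s_j$. The conclusion $\theta$ is a finitely supported distribution on pairs $(s',t)$, where the *target* $t$ is $*$ or a term in the variables of the premisses. A *specification* has exactly one rule for each operator, input state and list of premisses.

A step of $\mathsf f(p_1,\dots,p_n)$ on input $s$ samples one step of each $p_j$ on $s$, independently, and then samples the conclusion of the matching rule. Omitting a premiss means that the rule is present for every way of supplying it. We write point masses as their points.

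**Example 3.2.** Probabilistic While extends the While language of [8] by the premiss-free rule
$$s,\;x_1\oplus x_2\to\tfrac12(s,x_1)+\tfrac12(s,x_2).$$

## 4 Categorical Semantics and Compositionality

### 4.1 GSOS Laws

A *GSOS law* is a natural transformation $\varrho\colon\Sigma(\mathrm{Id}\times T)\Rightarrow T\Sigma^\star$. Every specification induces one by the sampling procedure above. General laws can do more: they may probe their arguments on any states and read off exact one-step probabilities.

Given $X\subseteq X'$ and $c\colon X\to TX'$, structural recursion with $\varrho$ extends $c$ to a map $c^\dagger\colon\Sigma^\star X\to T\Sigma^\star X'$. Let $d\colon Y\to TY'$ be another such map, and let $h\colon X'\to Y'$ send $X$ into $Y$. Naturality and induction on terms give
$$d\cdot h=Th\cdot c\ \text{ on }X\quad\Longrightarrow\quad d^\dagger\cdot\Sigma^\star h=T\Sigma^\star h\cdot c^\dagger\ \text{ on }\Sigma^\star X. \tag{4.1}$$
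Taking inclusions for $h$ shows that $c^\dagger(t)$ depends only on the values of $c$ on the variables of $t$, and mentions only these variables and their successors. For $X=X'$, we obtain a system on $\Sigma^\star X$.

### 4.2 Extensional Operators

For an element $p$ of a system, let $\llbracket p\rrbracket_m(s)(o)$ be the probability of reaching $(o,*)$ from $(s,p)$ within $m$ steps. The *termination semantics* of $p$ is $\llbracket p\rrbracket=\sup_m\llbracket p\rrbracket_m\in\mathbb K$. We apply this notation to tuples componentwise, and put $\llbracket *\rrbracket_m(s)=\llbracket *\rrbracket(s)=\delta_s$.

**Definition 4.1.** An $n$-ary operator $\mathsf f$ of a GSOS law is *extensional*, with *denotation* $F\colon\mathbb K^n\to\mathbb K$, if
$$\llbracket\mathsf f(p_1,\dots,p_n)\rrbracket=F(\llbracket p_1\rrbracket,\dots,\llbracket p_n\rrbracket)$$
for every system $X$ and all $p_1,\dots,p_n\in\Sigma^\star X$.

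Every kernel is the semantics of some program (see the proof of Proposition 4.5), so $F$ is unique. Terms built from extensional operators receive denotations by composition.

Extensionality says that $\mathsf f$ respects termination equivalence whichever primitive programs are added to the language. This is stronger than compositionality on closed terms. It is what a congruence format guarantees whenever it places no restriction on constants, as is the case for the formats of [8].

**Example 4.2.** Let $\mathsf{now}(x)$ terminate if $x$ terminates in its first step, and diverge otherwise. This operator is not extensional, since it separates $\mathtt{skip}$ from $\mathtt{skip};\mathtt{skip}$.

### 4.3 The Definable Operations

**Definition 4.3.** A map $F\colon\mathbb K^n\to\mathbb K$ is *admissible* if it is Scott-continuous and, whenever $F(\nu)(s)(o)>0$, there are $c>0$ and $d\in\mathbb N$ such that
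$$F(\lambda\nu)(s)(o)\ge c\lambda^d\qquad\text{for all }\lambda\in(0,1]. \tag{4.2}$$

By continuity, it suffices to check (4.2) for finitely supported $\nu$. The rows of Table 1 refer to the maps
$$F_g(\mu_1,\dots,\mu_n)(s)=g(|\mu_1(s)|,\dots,|\mu_n(s)|)\cdot\delta_s\qquad\text{for }g\colon[0,1]^n\to[0,1].$$

**Theorem 4.4.** *For a map $F\colon\mathbb K^n\to\mathbb K$, the following are equivalent:*

1. *$F$ is the denotation of an extensional operator of a GSOS law.*
2. *$F$ is the denotation of an extensional operator of a probabilistic stateful SOS specification.*
3. *$F$ is admissible.*

In particular, the extra power of general laws yields no further extensional operations. The implication (2)⇒(1) is immediate, and (3)⇒(2) is Theorem 5.7. The remaining implication is the following.

**Proposition 4.5.** *The denotation of an extensional operator is admissible.*

*Proof sketch.* A terminating run inspects its arguments to a finite depth, below which they can be changed freely. This gives continuity. If an argument makes a random choice without revealing it in the state, naturality forces the law to access that choice through independent samples. The probability of each run is then a polynomial with non-negative coefficients, which gives (4.2). ∎

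Compositionality of given rules is undecidable [8]. In contrast, one can often decide whether a desired construct *has* compositional rules.

**Corollary 4.6.** *Let $S$ be finite and let $F$ be given by a first-order formula over the ordered field of reals. It is decidable whether $F$ is the denotation of an extensional operator.*

## 5 Completing the Cool Format

### 5.1 Polls

A *run* of a query $(j,s')$ is an execution of the $j$-th argument from state $s'$. A poll maintains a growing collection of runs and consults their results.

A *size* is a finitely supported map $N\colon Q\to\mathbb N$. A *tally* of size $N$ is a map $k\colon Q\times S\to\mathbb N$ with $\sum_ak(q,a)\le N(q)$ for all $q$. It records that $k(q,a)$ of the $N(q)$ runs of $q$ have terminated in $a$. The remaining runs are *pending*.

If $k$ has size $L\ge N$, then $k{\restriction}N$ is the random tally obtained by keeping $N(q)$ of the $L(q)$ runs of each $q$. These are chosen uniformly among all runs of $q$, pending or not, and independently for different $q$.

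**Definition 5.1.** A *table* consists of sizes $0=N_0\le N_1\le\cdots$ and maps $A_m$ from tallies of size $N_m$ to finitely supported subdistributions on $S$, such that $A_0=0$ and:

- **(T1)** $A_m(k)\le A_m(k')$ whenever $k\le k'$.
- **(T2)** $\bar A_m(k)\le A_{m+1}(k)$ for all $k$ of size $N_{m+1}$, where $\bar A_m(k)=\mathbb E\,A_m(k{\restriction}N_m)$.

Each instance of these conditions is a linear inequality between finitely many entries.

**Definition 5.2.** A *poll* $\mathsf f$ is given by a table for each input state. It proceeds in rounds, using the table for its initial input. After round $m$ it holds $N_m(q)$ runs of each query $q$, each executed for $m$ steps or until termination. In round $m+1$ it does the following.

1. It starts $N_{m+1}(q)-N_m(q)$ new runs of each $q$ and executes each for $m$ steps or until termination. Let $k$ be the tally of all runs.
2. It executes one more step of every pending run. Let $k'$ be the new tally.
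3. It terminates according to the subdistribution
$$R=\frac{A_{m+1}(k')-\bar A_m(k)}{1-|\bar A_m(k)|}, \tag{5.1}$$
and with the remaining probability continues. If the denominator vanishes, we put $R=0$.

Since $\bar A_m(k)\le A_{m+1}(k)\le A_{m+1}(k')$, this is a subdistribution.

The rules of a poll use *run-time operators* $\mathsf g_\gamma(\vec x,\vec z)$. The arguments $\vec x$ are those of $\mathsf f$, and $\vec z$ are the runs. The finite record $\gamma$ holds the initial input, the position within the current round, and the status and private state $s_i$ of each run. The poll starts with $s,\mathsf f(\vec x)\to s,\mathsf g_{\gamma(s)}(\vec x)$. With $\gamma'$ denoting the updated record, the other rules are
$$s,\mathsf g_\gamma(\vec x,\vec z)\to s,\mathsf g_{\gamma'}(\vec x,\vec z,x_j)\qquad\qquad s,\mathsf g_\gamma(\vec x,\vec z)\to s_i,\mathsf g_{\gamma'}(\vec x,\vec z)$$
$$\frac{s,z_i\to s',z_i'}{s,\mathsf g_\gamma(\vec x,\vec z)\to s',\mathsf g_{\gamma'}(\vec x,\vec z\,[z_i'/z_i])}\qquad\qquad\frac{s,z_i\downarrow s'}{s,\mathsf g_\gamma(\vec x,\vec z)\to s',\mathsf g_{\gamma'}(\vec x,\vec z)}$$
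$$s,\mathsf g_\gamma(\vec x,\vec z)\to\sum_oR(o)\,(o,*)+(1-|R|)\,(s,\mathsf g_{\gamma'}(\vec x,\vec z)).$$
In order, they start a run, restore its private state, execute one of its steps (two rules), and end a round.

**Example 5.3.** On input $s$ and for $m\ge1$, let $N_m$ ask for one run each of $(1,s)$ and $(2,s)$. Let $A_m(k)=\delta_s$ if $k\neq0$, and $A_m(0)=0$. This poll has the denotation $u+v-uv$ of Table 1.

For a table, put $\Phi_m(\nu)=\mathbb E\,A_m(k)$, where $k$ tallies $N_m(q)$ independent samples from each $\nu(q)$ and missing mass counts as pending. Put $\Phi=\sup_m\Phi_m$.

**Lemma 5.4.** *Let $\mathsf f$ be a poll and let $\Phi$ belong to its table for $s$. Then $\Phi$ is monotone, and*
$$\llbracket\mathsf f(\vec p)\rrbracket(s)=\Phi(\llbracket\vec p\rrbracket),\qquad\llbracket\mathsf f(\vec p)\rrbracket_m(s)\le\Phi(\llbracket\vec p\rrbracket_m).$$

The decisions of a poll do depend on which runs finish first. The dependence cancels on averaging over the permutations of the runs.

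### 5.2 Polling Stateful SOS

**Definition 5.5.** A specification is *polling* if its signature consists of *public* operators and the run-time operators of its polls, and each public operator $\mathsf f$ is of one of the following kinds. A term is *public* if all its operators are.

1. *Passive:* its rules are $s,\mathsf f(\vec x)\to\theta_s$, without premisses. Targets are $*$ or public terms in $\vec x$.
2. *Active*, with a receiving position $j$: its rules are
$$\frac{s,x_j\to s',y_j}{s,\mathsf f(\vec x)\to s',\mathsf f(\vec x)[y_j/x_j]}\qquad\qquad\frac{s,x_j\downarrow s'}{s,\mathsf f(\vec x)\to\theta_{s'}}.$$
Here $\theta_{s'}$ depends only on $s'$, and its targets are $*$ or public terms in the $x_i$ with $i\ne j$.
3. *A poll.*

The first two kinds are the probabilistic version of the cool format of [8], and they cover probabilistic While. Their targets may contain polls, so recursion through polls is allowed.

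**Theorem 5.6 (Soundness).** *All public operators of a polling specification are extensional. In particular, termination semantics is compositional on public programs.*

**Theorem 5.7 (Completeness).** *Every admissible map is the denotation of a poll whose tables have rational entries.*

*Proof sketch.* We approximate $F$ from below by monotone Lipschitz functions, evaluate these on observed frequencies, and multiply by $1-2^{-m}$. The growth of this factor absorbs the sampling error in (T2), except near the zeros of $F$. There we use (4.2) to obtain monomials below $F$. Monomials have unbiased estimators, and the remaining error is quadratically small in these. ∎

**Corollary 5.8.** *For every GSOS law and every set $\Sigma_0$ of its extensional operators, some polling specification with public signature $\Sigma_0$ gives all $\Sigma_0$-terms the same denotations.*

This follows by applying Proposition 4.5 and Theorem 5.7 to each operator.

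### 5.3 Simpler Formats are Incomplete

One might hope for a complete format in which the run-time operators are extensional as well. There is none.

**Theorem 5.9.** *If all operators of a GSOS law are extensional, then no term has the admissible denotation $F_{\max}$.*

*Proof sketch.* The function $u\mapsto\max(u,1/2)$ is constant on $[1/4,1/2]$. If all intermediate terms have denotations, this forces their values to ignore every freshly drawn sample. The function then cannot increase beyond $1/2$. ∎

One might also hope to replace polls by a few simple primitives. In deterministic PCF, two Boolean-valued primitives, parallel-or and a parallel existential quantifier, yield all computable continuous functionals [21, 22].

Call a poll *$k$-valued* if for each input state there is a set of at most $k$ states that contains all its possible results, whatever its arguments. For example, a poll that stores a Boolean in a variable of its input store is $2$-valued.

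**Theorem 5.10.** *Let $S$ be infinite. For every $k$, some admissible map is not the denotation of any public term in any polling specification whose polls are all $k$-valued.*

The witnesses come from triangle-free graphs of large chromatic number. The obstruction is related to the gap between stochastic and realizable monotonicity [6].

## 6 Non-Deterministic Languages

Replace $\mathcal D$ by the non-empty finite powerset functor $\mathcal P$, in both laws and specifications. Let $\llbracket p\rrbracket(s)\subseteq S_\bot$ consist of the reachable final states, together with $\bot$ if there is an infinite run.

By König's lemma, this set lies in the Plotkin powerdomain $\mathcal W$ [20] of non-empty subsets of $S_\bot$ that are finite or contain $\bot$. Here $A\sqsubseteq A'$ means that $A=A'$, or that $\bot\in A$ and $A\setminus\{\bot\}\subseteq A'$. Extensionality is defined as before.

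**Theorem 6.1.** *For a map $F\colon(\mathcal W^S)^n\to\mathcal W^S$, the following are equivalent:*

1. *$F$ is the denotation of an extensional operator of a GSOS law.*
2. *$F$ is the denotation of an extensional operator of a non-deterministic stateful SOS specification.*
3. *$F$ is Scott-continuous for $\sqsubseteq$ and monotone for $\subseteq$.*

Monotonicity for inclusion plays the part of (4.2). Both conditions hold because rules can explore a hidden choice only by trying it out.

## 7 Conclusions and Future Work

We have determined the operations on termination semantics that probabilistic and non-deterministic GSOS laws can define. In the probabilistic case, the polling format is sound and complete for them. Completeness requires both non-extensional run-time operators and non-sequential operators with unboundedly many outcomes.

Theorem 5.9 shows that laws in which every operator is extensional define a strictly smaller class. We have not characterized that class. Our results also do not cover trace semantics, higher-order store, or the combination of probability with non-determinism. Finally, our polls are not designed to be efficient, and it would be useful to know how many runs a given operation needs.

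## A Appendix: Omitted Proofs

### Proof of Proposition 4.5

We need two lemmas. Representations like the first underlie Bartels' probabilistic format [2]; we give a direct proof.

**Lemma A.1.** *Let $H$ be a polynomial functor and $\alpha\colon\mathcal D\Rightarrow\mathcal DH$ natural. Then $\alpha$ is a finite convex combination of transformations of the form*
$$\mu\mapsto\text{the law of }u[Y_1,\dots,Y_b],$$
*where $u\in H\{1,\dots,b\}$ and the $Y_i$ are independent with law $\mu$.*

*Proof.* By naturality for maps into a singleton, the mass that $\alpha(\mu)$ gives to each summand of $H$ is independent of $\mu$. Only finitely many summands have positive mass. Conditioning on one of them, we may assume $HY=Y^b$.

First let $b=1$. Naturality for characteristic functions gives a function $g$ with $\alpha(\mu)(A)=g(\mu(A))$ for all $\mu$ and $A$. It is non-negative and additive on $[0,1]$, and $g(1)=1$. Hence $g$, and so $\alpha$, is the identity.

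For general $b$, it follows that all marginals of $\alpha(\mu)$ equal $\mu$. Apply this to an optimal coupling of $\mu$ and $\mu'$. The result is a coupling of $\alpha(\mu)$ and $\alpha(\mu')$, which shows that $\alpha$ is $b$-Lipschitz in total variation. So it suffices to treat rational $\mu$.

Let $\mu_\ell$ be uniform on $\{1,\dots,\ell\}$. Then $\alpha(\mu_\ell)$ is invariant under permutations of this set. It therefore arises by drawing a partition of $\{1,\dots,b\}$ from some distribution $w_\ell$ and assigning distinct, uniformly random values to the blocks. Choose a subsequence of the factorials along which $w_\ell$ converges, say to $w$.

A rational $\mu$ is an image of $\mu_\ell$ for all large $\ell$ in this subsequence. Thus $\alpha(\mu)$ draws a partition from $w_\ell$ and fills its blocks, without replacement, from an urn of size $\ell$ and composition $\mu$. Letting $\ell\to\infty$, we see that it draws a partition from $w$ and fills the blocks independently. ∎

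**Lemma A.2.** *Let $(c_\mu)_{\mu\in\mathcal DY}$ be systems on a set $X$, and let $e\colon X\times S\times Y\to X$. Suppose that for each pair $(x,s)$, either $c_\mu(x)(s)$ is independent of $\mu$, or it is always the law of $(s,e(x,s,y))$ for $y\sim\mu$.*

*Then each $c_\mu^\dagger(t)(s)$ is a finite mixture of the laws of configurations $u[Y_1,\dots,Y_b]$, where the $Y_i\sim\mu$ are independent and each variable leaf is a fixed element of $X$ or has the form $e(x',s',Y_i)$. The weights and the patterns $u$ do not depend on $\mu$.*

*Proof.* For any set $Z$ and $\mu\in\mathcal DZ$, define $\tilde c_\mu\colon X\to T(X+X\times S\times Z)$ like $c_\mu$, with the formal triple $(x,s,z)$ in place of $e(x,s,z)$. By (4.1), the map $\mu\mapsto\tilde c_\mu^\dagger(t)(s)$ is natural in $Z$. Apply Lemma A.1 to $HZ=B\Sigma^\star(X+X\times S\times Z)$. Then take $Z=Y$ and apply (4.1) with $h=[\mathrm{id},e]$. ∎

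Now let $\mathsf f$ be extensional with denotation $F$.

**Continuity.** Given $\nu\in\mathbb K^n$, choose a chain $0=\beta_0\le\beta_1\le\cdots$ with $\beta_m\prec\nu$ and supremum $\nu$. Note that $|\beta_m(q)|<1$. Define a system on $\{x_1,\dots,x_n\}+Q\times\mathbb N$ as follows. On any input, $(q,m)$ terminates in $a$ with probability
$$\frac{\beta_{m+1}(q,a)-\beta_m(q,a)}{1-|\beta_m(q)|}.$$
Otherwise it keeps the state and moves to $(q,m+1)$. On input $s$, the element $x_j$ behaves like $((j,s),0)$. Then $\llbracket\vec x\rrbracket=\nu$.

Suppose $F(\nu)(s)(o)>r$. Then $\llbracket\mathsf f(\vec x)\rrbracket_m(s)(o)>r$ for some $m$. By the remark following (4.1), this probability depends only on $\beta_0,\dots,\beta_m$. Every $\nu'\succ\beta_m$ is the supremum of such a chain with the same initial segment, so $F(\nu')(s)(o)>r$. Thus $\{\nu\mid F(\nu)(s)(o)>r\}$ is Scott-open for all $s,o,r$, and $F$ is Scott-continuous.

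**The lower bound.** Let $\beta$ have finite support $J$, and suppose $F(\beta)(s)(o)>0$. Let $Y$ be the finite set of maps $y\colon Q\to S_\bot$ such that, for each $q$, either $y(q)=\bot$ or $(q,y(q))\in J$. Let $\mu_\lambda\in\mathcal DY$ draw each $y(q)$ independently from $\lambda\beta(q)$, with the missing mass on $\bot$. Then $\mu_\lambda\ge\lambda^{|J|}\mu_1$.

Define a system on $\{x_1,\dots,x_n\}+S_\bot$. An element $a\in S$ terminates in $a$, and $\bot$ loops. On input $s'$, the element $x_j$ moves to $(s',y(j,s'))$ for $y\sim\mu_\lambda$. Then $\llbracket\vec x\rrbracket=\lambda\beta$.

Some finite path from $(s,\mathsf f(\vec x))$ to $(o,*)$ has probability $c>0$ when $\lambda=1$. By Lemma A.2, its probability is a polynomial with non-negative coefficients in the numbers $\mu_\lambda(y)$. If this polynomial has degree $b$, then $F(\lambda\beta)(s)(o)\ge c\lambda^{b|J|}$. ∎

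### Proof of Corollary 4.6

For finite $S$, Scott-continuity means that $F$ is monotone and $F(\nu)=\sup_{\lambda<1}F(\lambda\nu)$. This is a first-order condition.

A semialgebraic function of one variable is bounded by a polynomial near $+\infty$ [4, Section 2.6]. Applying this to $x\mapsto1/g(1/x)$ shows that a positive, monotone, semialgebraic function $g$ on $(0,1]$ satisfies $g(\lambda)\ge c\lambda^d$ for some $c>0$ and $d$. So for monotone $F$, condition (4.2) is equivalent to positivity of $F(\lambda\nu)(s)(o)$ for all $\lambda\in(0,1]$, which is also first-order. The result follows from Theorem 4.4 and Tarski's theorem that the first-order theory of the real field is decidable. ∎

### Proof of Lemma 5.4

Each rule of a poll uses at most one premiss, and each run is resumed on its own private state. We may therefore sample in advance, for every query, an independent sequence of complete runs, which the poll then reveals step by step. Call this collection $\omega$.

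The tallies and the subdistribution (5.1) of every round are functions of $\omega$. Write $k_m$ for the final tally of round $m$ and $R_m$ for its subdistribution. Let $Z_m(o)$ be the probability, given $\omega$, that the poll terminates in $o$ by the end of round $m$. Then $Z_0=0$ and
$$Z_{m+1}=Z_m+(1-|Z_m|)R_{m+1}.$$

Let $\sigma_m$ average a function of $\omega$ over all permutations of the first $N_m(q)$ runs of each $q$. We claim that $\sigma_mZ_m=A_m(k_m)$. This holds for $m=0$. Assume it for $m$, and let $k$ and $k'=k_{m+1}$ be the tallies of round $m+1$. Since $\sigma_{m+1}=\sigma_{m+1}\sigma_m$, we have
$$\sigma_{m+1}Z_m=\sigma_{m+1}A_m(k_m)=\bar A_m(k).$$
As $R_{m+1}$ is invariant under the permutations in question,
$$\sigma_{m+1}Z_{m+1}=\bar A_m(k)+(1-|\bar A_m(k)|)R_{m+1}=A_{m+1}(k').$$
The last equality also holds when $|\bar A_m(k)|=1$, because $\bar A_m(k)\le A_{m+1}(k')$ then forces equality. This proves the claim. The law of $\omega$ is permutation invariant, so
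$$\mathbb E\,Z_m=\Phi_m(\llbracket\vec p\rrbracket_m). \tag{A.1}$$

We note three properties of the maps $\Phi_m$.

- They are monotone. Indeed, samples from $\nu\le\nu'$ can be coupled to agree unless the first is pending, and (T1) applies.
- They increase with $m$. This follows from (T2), since a random subsample of an independent sample is an independent sample.
- For fixed $i$, we have $\Phi_i(\llbracket\vec p\rrbracket_m)\to\Phi_i(\llbracket\vec p\rrbracket)$ as $m\to\infty$, since the tally of finitely many runs is eventually constant.

So $\Phi$ is monotone, and for $i\le m$,
$$\Phi_i(\llbracket\vec p\rrbracket_m)\le\Phi_m(\llbracket\vec p\rrbracket_m)\le\Phi(\llbracket\vec p\rrbracket_m)\le\Phi(\llbracket\vec p\rrbracket).$$
Letting $m\to\infty$ and then $i\to\infty$ shows that (A.1) converges to $\Phi(\llbracket\vec p\rrbracket)$. This is the stated equality. The stated inequality holds because at most $m$ rounds end within $m$ steps. ∎

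### Proof of Theorem 5.6

Let $\vec p$ and $\vec p\,'$ be tuples of programs, possibly over different systems, with $\llbracket\vec p\rrbracket\le\llbracket\vec p\,'\rrbracket$. We show that
$$\llbracket t[\vec p]\rrbracket_m\le\llbracket t[\vec p\,']\rrbracket\qquad\text{for all public terms }t\text{ and all }m.$$
Extensionality follows by taking suprema and using symmetry.

We use induction on $m$, with an inner induction on $t$. The cases where $m=0$ or $t$ is a variable are immediate. Otherwise write $t[\vec p]=\mathsf f(\vec r)$. For passive operators, active operators and polls, respectively, we have
$$\begin{aligned}
\llbracket\mathsf f(\vec r)\rrbracket_m(s)&=\textstyle\sum_{s',u}\theta_s(s',u)\,\llbracket u[\vec r]\rrbracket_{m-1}(s'),\\
\llbracket\mathsf f(\vec r)\rrbracket_m(s)&\le\textstyle\sum_{s'}\llbracket r_j\rrbracket_m(s)(s')\sum_{s'',u}\theta_{s'}(s'',u)\,\llbracket u[\vec r]\rrbracket_{m-1}(s''),\\
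\llbracket\mathsf f(\vec r)\rrbracket_m(s)&\le\Phi(\llbracket\vec r\rrbracket_m).
\end{aligned}$$
The second line holds because an active operator runs $r_j$ to termination, which takes at least one step. The third is Lemma 5.4. With the step indices removed, all three lines are equalities.

The right-hand sides are monotone in the kernels that occur in them. Apply the inner hypothesis to each $\llbracket r_i\rrbracket_m$. Apply the outer hypothesis to each $\llbracket u[\vec r]\rrbracket_{m-1}$, using that $u$ is public; for $u=*$ there is nothing to prove. The resulting bound is $\llbracket t[\vec p\,']\rrbracket(s)$. ∎

### Proof of Theorem 5.7

Fix an input state $s$ and put $\varphi_o(\nu)=F(\nu)(s)(o)$. By Lemma 5.4, it suffices to construct a table with $\Phi(\nu)(o)=\varphi_o(\nu)$. If all $\varphi_o$ vanish, take the zero table.

Otherwise, enumerate as $(o_i,\beta_i,r_i)_{i\ge1}$ all triples in which $\beta_i\in\mathbb K^n$ is rational with finite support $J_i$, and $r_i$ is rational with $0<r_i<\varphi_{o_i}(\beta_i)$. Let $Q_m$ be the finite set of queries occurring in $J_1,\dots,J_m$. For a tally $k$ of size $L$, define $\hat k\in\mathbb K^n$ by $\hat k(q,a)=k(q,a)/L(q)$, with $0/0=0$.

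**Step 1: Lipschitz approximations.** Put
$$g_m^o(\nu)=\max_{i\le m,\;o_i=o}\;r_i\cdot\min\bigl(\{1\}\cup\{m\,(\nu(\kappa)-\beta_i(\kappa))^+\mid\kappa\in J_i\}\bigr),$$
where an empty maximum is $0$. This is a monotone Lipschitz function of finitely many coordinates, and it increases with $m$.

If the $i$-th entry of the maximum is positive, then $\nu\ge\beta_i$. Hence $g_m^o\le\varphi_o$. If $\beta_i\prec\nu$, that entry equals $r_i$ for large $m$. Scott-continuity therefore gives $\sup_mg_m^o=\varphi_o$.

**Step 2: Monomials and their estimators.** Every $\nu$ satisfies $\nu\ge\lambda\beta_i$ for $\lambda=\prod_{\kappa\in J_i}\nu(\kappa)$. By (4.2), there are a rational $c_i>0$ and an integer $d_i\ge1$ such that, for all $\nu$,
$$\varphi_{o_i}(\nu)\ge c_iP_i(\nu),\qquad\text{where }P_i(\nu)=\prod_{\kappa\in J_i}\nu(\kappa)^{d_i}.$$

Put $D_i=d_i|J_i|$ and $J_{i,q}=\{a\mid(q,a)\in J_i\}$. Write $(x)_d=x(x-1)\cdots(x-d+1)$. Consider tallies whose sizes $L$ satisfy $L(q)\ge\ell>4D_i$ on the queries of $J_i$. For $e\in\{1,2\}$, define
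$$U_{i,e}(k)=\prod_q\frac{\prod_{a\in J_{i,q}}(k(q,a))_{ed_i}}{(L(q))_{ed_i|J_{i,q}|}}.$$
This is the probability that, for every $q$, drawing runs of $q$ without replacement yields a prescribed list of results in which each $a\in J_{i,q}$ occurs $ed_i$ times. With replacement, the probability would be $P_i(\hat k)^e$. For sizes as above, the following hold.

- **(U1)** $U_{i,e}$ is monotone in $k$, and $\mathbb E\,U_{i,e}(k{\restriction}N)=U_{i,e}(k)$.
- **(U2)** $|U_{i,e}(k)-P_i(\hat k)^e|\le4D_i^2/\ell$.
- **(U3)** $U_{i,1}(k)\le2^{D_i}P_i(\hat k)$ and $U_{i,2}(k)\le4^{D_i}U_{i,1}(k)^2$.

The equality in (U1) holds because drawing from a random subsample is the same as drawing from the whole sample. For (U2), bound the probability of a repetition when drawing with replacement. For (U3), each factor of each denominator lies between $L(q)/2$ and $L(q)$, and $(x)_{2d}\le(x)_d^2$ for $x\in\mathbb N$.

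Put $\gamma_i=2^{-i-D_i}c_i$ and
$$M_m^o(k)=\sum_{i\le m,\;o_i=o}\gamma_iU_{i,1}(k),\qquad h_m^o(k)=\max\bigl(g_m^o(\hat k),M_m^o(k)\bigr).$$
Then $h_m^o$ is rational and monotone in $k$, and it increases with $m$ wherever it is defined. By (U3) and Step 1,
$$h_m^o(k)\le\varphi_o(\hat k). \tag{A.2}$$

**Step 3: The sampling estimate.** We claim the following. Fix $m$ and $\varepsilon>0$, and let $N$ equal $\ell$ on $Q_m$ and $0$ elsewhere. If $\ell$ is sufficiently large, then for all $o$:

- **(a)** For every $\nu$, if $k$ tallies an independent sample of size $N$ from $\nu$, then $g_m^o(\nu)-\varepsilon\le\mathbb E\,h_m^o(k)\le\varphi_o(\nu)+\varepsilon$.
- **(b)** For every tally $k$ of any size $L\ge N$, we have $\mathbb E\,h_m^o(k{\restriction}N)\le(1+\varepsilon)h_m^o(k)$.

Only the finitely many $o\in\{o_1,\dots,o_m\}$ matter. Fix one and drop the indices $m$ and $o$. Sums range over $i\le m$ with $o_i=o$. The positive constants $C_1,C_2,C_3$ below are independent of $\ell$, $L$, $k$ and $\nu$.

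The function $G=\max(g,\sum_i\gamma_iP_i)$ is Lipschitz in finitely many coordinates and satisfies $g\le G\le\varphi_o$. By (U2), $|h(k)-G(\hat k)|=O(1/\ell)$ uniformly. In a sample of size $\ell$, drawn with or without replacement, each frequency is unbiased and has variance at most $1/\ell$. This gives (a), and also
$$\mathbb E\,h(k{\restriction}N)\le h(k)+C_1\ell^{-1/2}. \tag{A.3}$$

When $h(k)$ is small we need a better bound. We obtain it by doubling the exponents, a device also used in [19]. Put $k'=k{\restriction}N$. If $g(\hat k')>0$, then $\hat k'\ge\beta_i$ for some $i$ in our range. By (U2), for large $\ell$ this implies $U_{i,2}(k')\ge P_i(\beta_i)^2/2>0$. Since $g\le1$, we conclude that
$$g(\hat k')\le C_2\sum_iU_{i,2}(k').$$
Take expectations and use (U1), (U3) and $U_{i,1}\le M/\gamma_i$. This gives $\mathbb E\,g(\hat k')\le C_3M(k)^2$. Bounding the maximum in $h$ by a sum and using (U1) again, we get
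$$\mathbb E\,h(k{\restriction}N)\le M(k)+C_3M(k)^2. \tag{A.4}$$

If $M(k)\le\varepsilon/C_3$, then (A.4) gives (b). Otherwise $h(k)>\varepsilon/C_3$, and (A.3) gives (b) as soon as $C_1\ell^{-1/2}\le\varepsilon^2/C_3$. This proves the claim.

**Step 4: The table.** Choose $\ell_1\le\ell_2\le\cdots$ such that $\ell_m$ satisfies the claim for $m$ and $\varepsilon=2^{-m-1}$. Let $N_m$ be the corresponding size. Put $A_0=0$ and, for $m\ge1$,
$$A_m(k)(o)=(1-2^{-m})\,h_m^o(k).$$
This has finite support, is a subdistribution by (A.2), and satisfies (T1). Condition (T2) is trivial for $m=0$. For $m\ge1$ it follows from (b):
$$\bar A_m(k)(o)\le(1-2^{-m})(1+2^{-m-1})\,h_m^o(k)\le(1-2^{-m-1})\,h_{m+1}^o(k).$$
Finally, (a) and Step 1 give $\Phi_m(\nu)(o)\to\varphi_o(\nu)$. ∎

### Proof of Theorem 5.9

Suppose that all operators are extensional and that $t_0(x,x')$ has denotation $F_{\max}$. By Proposition 4.5, all terms have monotone denotations. Fix $o\in S$, and write $[r]$ for the constant kernel $s\mapsto r\delta_o$.

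For a distribution $\mu$ on $\{e,z,w\}$, define a system $c_\mu$ on $X=\{x,x',e,z,w\}$. The element $e$ terminates in $o$. All other elements keep the state and move as follows:

- $z$ and $w$ loop;
- $x'$ moves to $e$ or $w$, each with probability $1/2$;
- $x$ moves to a sample from $\mu$.

Let $\mu_0=(\frac14,\frac14,\frac12)$, and consider two assignments:

| | $x$ | $x'$ | $e$ | $z$ | $w$ |
|---|:-:|:-:|:-:|:-:|:-:|
| $\eta_0$ | $1/4$ | $1/2$ | $1$ | $0$ | $0$ |
| $\eta_1$ | $1/2$ | $1/2$ | $1$ | $1$ | $0$ |

For $t\in\Sigma^\star X$, let $V_i(s,t)$ be the probability of $o$ under the denotation of $t$ on input $s$, with each $y\in X$ interpreted as $[\eta_i(y)]$. Put $V_i(s,*)=\delta_s(o)$. Then $V_0\le V_1$.

**Both functions are harmonic for $c_{\mu_0}^\dagger$**, that is, equal to their own expectation after one step. Indeed, fix $i$ and redirect the transitions of $c_{\mu_0}$ into a disjoint copy $\bar X$ of $X$. Extend the result to a system in which each $\bar y$ has semantics $[\eta_i(y)]$. By the table, each $y\in X$ then also has semantics $[\eta_i(y)]$.

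By extensionality, in this new system a term over $X+\bar X$ terminates in $o$ with the probability that $V_i$ assigns to it after erasing bars. By (4.1), erasing bars turns the first step of any $t\in\Sigma^\star X$ into its step under $c_{\mu_0}^\dagger$. Termination probabilities are harmonic, so $V_i$ is harmonic too.

Both functions equal $1/2$ at the configuration $C_0=(o,t_0(x,x'))$. Their difference is non-negative and harmonic, so it vanishes on the set $\mathcal R$ of configurations reachable from $C_0$. By Lemma A.2, $\mathcal R$ is the same for all $\mu$ of full support.

Take a configuration in $\mathcal R$ and a pattern $u$ of its step, as in Lemma A.2. All instances $u[\vec y]$ with $\vec y\in\{e,z,w\}^b$ lie in $\mathcal R$. Since $\eta_0(z)=0$ and $\eta_1(z)=1$, monotonicity gives
$$V_0(u[z,\dots,z])\le V_0(u[\vec y])\le V_1(u[z,\dots,z]).$$
The outer values agree, so $V_0(u[\vec y])$ does not depend on $\vec y$. Hence $V_0$ is harmonic on $\mathcal R$ for *every* $\mu$ of full support.

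A non-negative harmonic function with value $1$ at $(o,*)$ bounds the probability of reaching $(o,*)$. From $C_0$, this probability is therefore at most $1/2$. But for $\mu=(\frac34,\frac18,\frac18)$ it equals $\max(\frac34,\frac12)=\frac34$, a contradiction. ∎

### Proof of Theorem 5.10

We may assume $k\ge2$. There are finite connected triangle-free graphs of arbitrarily large chromatic number [16]. Take one, $(W,E)$, with chromatic number at least $k+3$ and $W\subseteq S$. Fix distinct states $\mathsf{tt}$ and $\mathsf{ff}$, and define
$$F(\mu)(s)(v)=\tfrac12\,\mu(v)(\mathsf{tt})\prod_{u\in W\setminus\{v\},\;uv\notin E}\mu(u)(\mathsf{ff})\qquad(v\in W),$$
with value $0$ outside $W$.

If we sample independently from all $\mu(u)$, then $2F(\mu)(s)(v)$ is the probability of an event. The events for distinct non-adjacent vertices are disjoint, so at most two occur together. Thus $F(\mu)(s)$ is a subdistribution. The coordinates of $F$ are monomials, so $F$ is admissible.

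Let $\pi_v$ be the kernel that sends $v$ to $\delta_{\mathsf{tt}}$, every other vertex not adjacent to $v$ to $\delta_{\mathsf{ff}}$, and all remaining states to $0$. Then $F(\pi_v)(s)(v)=1/2$. If $uv\in E$, then $\pi_u$ and $\pi_v$ have a common upper bound in $\mathbb K$.

**Tight configurations.** Consider a polling specification whose polls are $k$-valued. Let $C=(s,t)$, where $t$ is $*$ or a public term in one variable $x$. Write $w_C(v)$ for the probability of terminating in $v$ from $C$ when $x$ has semantics $\pi_v$. Monotonicity gives
$$w_C(u)+w_C(v)\le1\qquad(uv\in E). \tag{A.5}$$
This inequality passes to convex combinations of such functions.

Call such a function, or its configuration, *tight* if the function is constantly $1/2$. The graph is connected and not bipartite, so tightness is equivalent to equality in (A.5) on all edges. Hence all components of positive weight in a tight convex combination are tight. No terminal configuration is tight.

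Suppose that a public term denotes $F$. Then tight configurations exist. Fix a vertex $v_0$ and a program with semantics $\pi_{v_0}$ to substitute for $x$. Choose a tight $C=(s,t)$ whose shortest path to $(v_0,*)$ is as short as possible. Descend from the root of $t$ through the receiving positions of active operators. We arrive at a subterm $r$ that is $x$, or is headed by a passive operator or a poll.

**Case 1: $r$ is headed by a passive operator.** The first step of $C$ is then a distribution on configurations of the above form, and it does not depend on $x$. All of them are tight, and one has a shorter path. This contradicts the choice of $C$.

**Case 2: $r$ is $x$ or is headed by a poll.** Let $\mu_v$ be the subdistribution of results of $r$ on $s$ when $x$ has semantics $\pi_v$. All $\mu_v$ are supported in a common set $O$ of at most $k$ states.

The execution of $C$ first runs $r$. In the step where $r$ terminates in $a$, it enters a random configuration of the above form whose law depends only on $a$. Let $w_a$ be the corresponding convex combination, so that $w_C(v)=\sum_{a\in O}\mu_v(a)w_a(v)$.

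For an edge $uv$, put $\mu_{uv}=\max(\mu_u,\mu_v)$. By monotonicity, $|\mu_{uv}|\le1$. Therefore
$$1=\sum_a\bigl(\mu_u(a)w_a(u)+\mu_v(a)w_a(v)\bigr)\le\sum_a\mu_{uv}(a)\bigl(w_a(u)+w_a(v)\bigr)\le|\mu_{uv}|\le1.$$
Equality throughout gives:

1. $|\mu_{uv}|=1$;
2. $w_a(u)+w_a(v)=1$ whenever $\mu_{uv}(a)>0$;
3. if $\mu_u(a)<\mu_v(a)$, then $w_a(u)=0$ and $w_a(v)=1$.

By (A.5), each set $\{v\mid w_a(v)=1\}$ is independent. Removing these at most $k$ sets leaves a graph of chromatic number at least $3$, which contains an odd cycle. On this cycle, $\mu_v$ has a constant value $\mu$ by (3). Moreover $|\mu|=1$ by (1), and $w_a(v)=1/2$ for all $a\in\operatorname{supp}\mu$ by (2).

These properties pass from a vertex $v$ to any neighbour $u$. Indeed, $\mu_u\le\mu$ by (1), strict inequality at any state is excluded by (3), and then (2) applies. By connectedness, $\mu_{v_0}=\mu$ and $w_a$ is tight for all $a\in\operatorname{supp}\mu$.

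So the shortest path from $C$ passes through a tight configuration after at least one step. This again contradicts the choice of $C$. ∎

### Proof of Theorem 6.1

We identify $(\mathcal W^S)^n$ with $\mathcal W^Q$. A directed subset of $\mathcal W$ has as its supremum its $\bot$-free member if there is one, and its union otherwise. The finite sets form a basis of compact elements. Call $\nu\in\mathcal W^Q$ *finite* if all $\nu(q)$ are finite and almost all equal $\{\bot\}$. The implication (2)⇒(1) is immediate.

**(1)⇒(3), continuity.** Write $\nu$ as the supremum of a chain $\beta_1\sqsubseteq\beta_2\sqsubseteq\cdots$ of finite elements. Define a system as in the continuity proof for Proposition 4.5. Now $(q,m)$ may terminate in any state of $\beta_{m+1}(q)$, and may move to $(q,m+1)$ if $\bot\in\beta_{m+1}(q)$. Then $\llbracket\vec x\rrbracket=\nu$.

Let $O_m$ consist of the final states reached from $(s,\mathsf f(\vec x))$ within $m$ steps, together with $\bot$ if some run is longer. By König's lemma, the $O_m$ form a chain with supremum $F(\nu)(s)$. Each $O_m$ depends only on $\beta_1,\dots,\beta_m$.

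If $A\sqsubseteq F(\nu)(s)$ is finite, then $A\sqsubseteq O_m$ for some $m$. Hence $A\sqsubseteq F(\nu')(s)$ for all $\nu'\sqsupseteq\beta_m$. This proves continuity.

**(1)⇒(3), inclusion.** We first show that a natural transformation $\alpha\colon\mathcal P\Rightarrow\mathcal PH$, with $H$ polynomial, preserves inclusion. By naturality for maps into a singleton, the arities occurring in its values are bounded by some $b$.

Let $A\subseteq A'$ and $u\in\alpha(A)$. Choose a finite set $Z$ with $|Z|\ge b+|A'|$ and a surjection $h\colon Z\to A$. Then $u=Hh(u')$ for some $u'\in\alpha(Z)$. Some surjection $Z\to A'$ agrees with $h$ on the at most $b$ elements occurring in $u'$. Hence $u\in\alpha(A')$.

Now let $\nu\subseteq\nu'$ be finite. Use the system from the proof of the lower bound in Proposition 4.5, with $y$ ranging over $\prod_q\nu(q)$ or $\prod_q\nu'(q)$, respectively. As in Lemma A.2, the step of a term is obtained from a natural transformation applied to this set. So every transition for $\nu$ is a transition for $\nu'$, and $F(\nu)\subseteq F(\nu')$.

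For arbitrary $\nu\subseteq\nu'$, approximate both as follows. At stage $m$, use $\{\bot\}$ outside the first $m$ queries. On those queries, keep the $\bot$-free sets and intersect the others with $S_m\cup\{\bot\}$. Here the finite sets $S_m$ increase to $S$, and $S_m$ contains all sets kept at stage $m$. We obtain two $\sqsubseteq$-chains of finite elements, related by inclusion at each stage. Inclusion passes to suprema of chains, so continuity gives $F(\nu)\subseteq F(\nu')$.

**(3)⇒(2).** For each query $q$, the operator maintains a thread. The thread performs runs of $q$ one after another and *closes* when a result repeats. In round $m$, the operator executes one step of each open thread among the first $m$. Let $\nu_m(q)$ consist of the results seen so far, together with $\bot$ unless the thread has closed.

Let $s$ be the initial input. If $\bot\notin F(\nu_m)(s)$, the operator terminates in any element of this finite set. Otherwise it may continue, or terminate in any element of $F(\nu_m)(s)$ that is among the first $m$ states of $S$. Rules of the kinds in Section 5.1 implement this procedure with finite branching.

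Fix the choices made by all runs in all threads. The $\nu_m$ then form a $\sqsubseteq$-chain with some supremum $\nu$. By continuity, the possible outcomes of the operator, divergence included, are exactly $F(\nu)(s)$.

We have $\nu\subseteq\llbracket\vec p\rrbracket$. Indeed, a thread that never closes either contains an infinite run or sees infinitely many results, and in both cases its query can diverge.

For suitable choices, $\nu=\llbracket\vec p\rrbracket$. Let each thread list all possible results without repetition. If there are finitely many, let it then diverge if it can, and repeat a result otherwise.

The outcomes of the operator are the union of the sets $F(\nu)(s)$ over all choices. By monotonicity for inclusion, this union is $F(\llbracket\vec p\rrbracket)(s)$. ∎
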